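# The Boundary Weyl Anomaly of Type IIB Supergravity on an Arbitrary Sasaki–Einstein Manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the one-loop correction to the holographic Weyl anomaly on $AdS_5\times Y$ for every smooth Sasaki–Einstein five-manifold $Y$ with a Calabi–Yau cone. Apart from an explicit term recording the choice of boundary conditions, the Kaluza–Klein sum equals the anomaly of $-e_{\rm st}$ vector multiplets, where $e_{\rm st}$ is the stringy Euler number of the cone. This extends the known results for $S^5$ and for toric and del Pezzo cones. It matches every quiver theory that gives a non-commutative crepant resolution of the cone. When there is no such quiver, $e_{\rm st}$ can be fractional or negative. For hypersurface cones we prove that it is fixed by the central charges of the $\mathcal N=2$ theory at the apex and by $b_2(Y)$, which gives a test that needs no Lagrangian.

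## 1. Introduction: the main calculation

The Weyl anomaly of a four-dimensional conformal theory is specified by two numbers, $\mathcal A=(a,c)$. For $N$ D3-branes at the apex of a Calabi–Yau cone $X$ with base $Y$, classical gravity gives $a=c=\pi^3N^2/4{\rm Vol}(Y)$ [1,2]. The correction $\delta\mathcal A$ of order $N^0$ involves the whole Kaluza–Klein spectrum. Mansfield, Nolland and Ueno [3] summed it for $Y=S^5$ and found the shift $N^2\to N^2-1$. Beccaria and Tseytlin [4] revised the contribution of each field and recovered the same total.

Ardehali, Liu and Szepietowski [5,6] then expressed $\delta\mathcal A$ through the superconformal index, and matched it for smooth toric $Y$ and for del Pezzo cones. Nakayama and Okazaki [7] recently recast the correction as a zeta value, with a combinatorial formula for toric cones. To our knowledge the sum has not been evaluated for general $Y$, where neither the metric nor a dual Lagrangian need be known. We evaluate it here.

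Let $Y$ be compact and smooth, and let its cone carry a holomorphic volume form $\Omega$, of R-charge 2. The Reeb flow may be irregular. Supersymmetry relates $\mathcal A$ to $k_3={\rm Tr}R^3$ and $k_1={\rm Tr}R$ by [8]

$$a=\tfrac3{32}(3k_3-k_1),\qquad c=\tfrac1{32}(9k_3-5k_1).\tag{1}$$

A vector multiplet has $k_3=k_1=1$, so $\mathcal A_V=(\frac3{16},\frac18)$. A chiral multiplet of charge $Q$ has $k_n=(Q-1)^n$, and we call its anomaly $\mathcal A_\Phi(Q)$.

We take two supergravity results as input. The first [4,6] is that $\delta\mathcal A$ depends only on the single-particle index $\mathcal I={\rm Tr}(-1)^Ft^{R+2j_2}y^{2j_1}$. A term $t^{1+\rho}\,{\rm ch}_j(y)/[(1-ty)(1-t/y)]$, where ${\rm ch}_j$ is the $SU(2)$ character of dimension $d=2j+1$, contributes together with its CPT conjugate

$$k_3=\tfrac12d\rho\,(\rho^2+1-d^2),\qquad k_1=\tfrac12d\rho\,(3-2d^2).\tag{2}$$

This is equation (2) of [6] applied to one term, with their $t$ replaced by $1/t$.

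The second input is the Kaluza–Klein analysis of Eager, Schmude and Tachikawa [9], in the form stated in [10]. Let $U$ be $X$ with its apex removed, and let $\Omega'\subset\Omega^1_U$ be the holomorphic one-forms annihilated by the Reeb vector. Then

$$\mathcal I(t)=\sum_{Q>0}n(Q)\,t^Q,\qquad n(Q)=\sum_{p,q}(-1)^{p+q}\dim H^q(U,\wedge^p\Omega')_Q ,\tag{3}$$

where the subscript selects R-charge $Q$.

To apply (2) to (3) we write

$$t^Q=\frac{t^Q-t^{Q+1}{\rm ch}_{1/2}(y)+t^{Q+2}}{(1-ty)(1-t/y)}.\tag{4}$$

The three terms give

$$k_3=\tfrac12(Q-1)^3-Q(Q^2-3)+\tfrac12(Q+1)^3=6Q,\qquad k_1=\tfrac12(Q-1)+5Q+\tfrac12(Q+1)=6Q.$$

Each cohomology class therefore counts as $\pm6Q$ vector multiplets, and

$$\delta\mathcal A=6\mathcal A_V\sum_{Q>0}n(Q)\,Q\,f(\epsilon Q).\tag{5}$$

The cut-off $f$ is any smooth function with $f(0)=1$ that decreases rapidly together with its derivatives.

The individual groups in (3) are hard to compute, but in Section 2 we show that their alternating sum localises on closed Reeb orbits:

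$$\mathcal I(t)=\sum_v\chi(B_v)\,\frac{t^{R_v}}{1-t^{R_v}}.\tag{6}$$

The sum is finite. Each $B_v$ is a family of closed orbits of minimal length $4\pi/3R_v$, and $\chi$ is the Euler characteristic. The Euler–Maclaurin formula turns (5) into

$$\delta\mathcal A=\mathcal A_V\left[\frac{6A}{\epsilon^2}\int_0^\infty uf(u)\,du-\frac12\sum_v\chi(B_v)R_v+O(\epsilon^2)\right],\qquad A=\sum_v\frac{\chi(B_v)}{R_v}.\tag{7}$$

We will see that $A$ is the integral of a local curvature density on $Y$. As in [3,5,6] we discard the power divergence. What remains is independent of $f$.

The finite term is an invariant of the singularity. Choose a resolution of $X$ on which the divisor of $\Omega$ is $\sum_i(\alpha_i-1)E_i$, with simple normal crossings. Batyrev's stringy Euler number [11] is

$$e_{\rm st}(X)=\sum_J\chi(E_J^\circ)\prod_{i\in J}\frac1{\alpha_i},\tag{8}$$

where $E_J^\circ$ is the set of points lying on exactly those $E_i$ with $i\in J$. It is rational and independent of the resolution. If $X$ has a crepant resolution, it is the Euler characteristic of that resolution. In Section 3 we prove the sum rule

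$$\sum_v\chi(B_v)R_v=2\,e_{\rm st}(X).\tag{9}$$

It remains to account for boundary conditions. Equation (3) assigns dimension $3Q/2$ to a chiral operator of charge $Q$. For light modes one may impose the other boundary condition [12], which replaces $Q$ by $2-Q$. This is optional for $2/3<Q<4/3$. It is necessary for $Q\le2/3$, where the operator would otherwise be free or violate unitarity. By (2) each replacement adds $-\mathcal A_\Phi(Q)$. If $\mathcal S$ is the finite list of modes so treated, our result is

$$\boxed{\;\delta\mathcal A=-\,e_{\rm st}(X)\,\mathcal A_V-\sum_{Q\in\mathcal S}\mathcal A_\Phi(Q)\;}\tag{10}$$

For empty $\mathcal S$ this reads $\delta a=-3e_{\rm st}/16$ and $\delta c=-e_{\rm st}/8$.

For $S^5$ we have $e_{\rm st}(\mathbb C^3)=1$. The list $\mathcal S$ consists of the three linear functions, of charge $2/3$, which accounts for the absence of the doubleton. Hence $\delta a=\delta c=-1/4$, the result of [3].

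Section 4 obtains (10) again with a different regulator, for which the sum giving ${\rm Tr}R^3$ needs no subtraction. Sections 5 and 6 compare (10) with field theory. Examples are collected in Table 1.

## 2. Closed Reeb Orbits

Formula (6) was observed for toric quivers in [13]. It was proved in [9] for toric cones, and for del Pezzo cones by the Riemann–Roch theorem. We extend the latter argument to orbifold bases and then to irregular flows.

Let $T$ be a torus acting effectively by holomorphic isometries and containing the Reeb flow. Let $\xi$ in its Lie algebra generate the R-symmetry, so that a weight $w$ has charge $\langle w,\xi\rangle$. The cone $X$ is a normal affine variety with at worst an isolated Gorenstein canonical singularity, and $T_{\mathbb C}$ acts on it algebraically. Its coordinate ring is generated by finitely many weight vectors of positive charge [14,15]. The vectors $\zeta$ that pair positively with all these weights form an open cone containing $\xi$, the Reeb cone.

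For a weight $v$ with $R_v=\langle v,\xi\rangle>0$, let $B_v$ be the space of $T_{\mathbb C}$-orbits in $U$ whose stabiliser is exactly $\ker v$. Such an orbit meets $Y$ in a closed Reeb orbit. Only finitely many $B_v$ are non-empty. For these, $v$ is positive on the whole Reeb cone, because a positive multiple of $v$ is the weight of a generator.

Write $h_w(\mathcal F)=\sum_q(-1)^q\dim H^q(U,\mathcal F)_w$. From $0\to\Omega'\to\Omega^1_U\to\mathcal O_U\to0$ and $\wedge^2\Omega'\cong\Omega^3_U$, the contribution of weight $w$ to (3) is

$$n(w)=2h_w(\mathcal O_U)-h_w(\Omega^1_U)+h_w(\Omega^3_U).\tag{11}$$

This does not involve $\xi$, so we may compute it with any vector in the Reeb cone. We will show that, for weights of positive charge,

$$n(w)=\sum_{v:\ w\in\mathbb Z_{>0}v}\chi(B_v),\tag{12}$$

which implies (6).

Take a primitive integral $\zeta$ in the Reeb cone. It generates a $\mathbb C^*$ action, and $\mathcal B=U/\mathbb C^*$ is a compact complex orbifold surface with a tautological line bundle $L$. Let $B^{(m)}$ be the locus with isotropy exactly $\mathbb Z_m$. Using $\zeta$ to define $\Omega'$, we have

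$$\sum_{\langle w,\zeta\rangle=k}n(w)=\chi\big(\mathcal B,\ \lambda_{-1}\Omega^1_{\mathcal B}\otimes L^k\big),\qquad \lambda_{-1}=\textstyle\sum_p(-1)^p\wedge^p .$$

Kawasaki's Riemann–Roch theorem [16] expresses this as a sum over roots of unity $g$. The term for $g$ is an integral over $\mathcal B_g=U^g/\mathbb C^*$, with normal bundle $\nu_g$:

$$g^k\int_{\mathcal B_g}e^{kc_1(L)}\,\frac{{\rm ch}_g\,\lambda_{-1}\Omega^1_{\mathcal B}}{{\rm ch}_g\,\lambda_{-1}\nu_g^*}\,{\rm Td}(\mathcal B_g)=g^k\int_{\mathcal B_g}c_{\rm top}(\mathcal B_g).\tag{13}$$

Here the normal factors have cancelled. The tangential factors combine into the top Chern class, so $c_1(L)$ drops out.

By the orbifold Gauss–Bonnet theorem the last integral is $\sum_{m:\,g^m=1}\chi(B^{(m)})/m$. Summing over $g$ imposes $m\,|\,k$. Moreover, a variety with a torus action has the same Euler characteristic as its fixed locus, and the fixed locus in $B^{(m)}$ is the union of the $B_v$ with $\langle v,\zeta\rangle=m$. Therefore

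$$\sum_{\langle w,\zeta\rangle=k}n(w)=\sum_{m|k}\chi(B^{(m)})=\sum_{v:\ \langle v,\zeta\rangle|k}\chi(B_v).\tag{14}$$

This is (12) summed over a level set of $\zeta$, and we must isolate a single weight. For each sheaf in (11), $H^0$ is a finitely generated module over the coordinate ring, $H^1$ is finite-dimensional, and $H^2$ is the graded dual of a finitely generated module.

Fix $w$, and let $\zeta$ range over a small compact neighbourhood of $\xi$ in the Reeb cone. By the preceding facts, only finitely many weights $w'$ occurring on either side of (12) can satisfy $\langle w',\zeta\rangle=\langle w,\zeta\rangle$ for some such $\zeta$. Choose a rational $\zeta$ avoiding the corresponding hyperplanes for $w'\ne w$, and rescale it to be primitive. Then (14) reduces to (12).

The term $g=1$ also identifies the divergence in (7). For a quasi-regular flow whose generic orbit has $R_v=r$, it gives $A=r^{-1}\int_{\mathcal B}c_2$. Equivalently,

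$$A=\frac3{4\pi}\int_Y\eta\wedge c_2,\tag{15}$$

where $\eta$ is the contact form and $c_2$ is the transverse Euler form. Both sides vary continuously when the Sasakian structure is deformed by moving $\xi$ in the Reeb cone, so (15) holds for irregular flows too. A relation between this coefficient and curvature integrals was proposed in [5,7].

## 3. The Stringy Euler Number

Definition (8) integrates the function $\prod1/\alpha_i$ over the resolution with respect to Euler characteristic. If the resolution factors through an intermediate model $Z$, we may integrate first over the fibres above $Z$. The fibre integrals are themselves independent of the resolution, and can be computed in local models [11,17].

Let $w_\Omega$ be the weight of $\Omega$. Take $\zeta$ as in Section 2 and put $\ell=\langle w_\Omega,\zeta\rangle$. We use the weighted blow-up

$$Z=(U\times\mathbb C)/\mathbb C^*\longrightarrow X,\qquad (u,s)\mapsto s\cdot u .$$

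Its exceptional set $s=0$ is the underlying space of $\mathcal B$. The complement is $U$, which contributes $\chi(U)=0$.

Near a point of $B^{(m)}$ the space $Z$ is $\mathbb C^3/\mathbb Z_m$, with a diagonal action on coordinates $(u_1,u_2,s)$. Up to a unit,

$$\Omega=u_1u_2s^{\ell}\;\frac{du_1}{u_1}\wedge\frac{du_2}{u_2}\wedge\frac{ds}{s}.\tag{16}$$

This local model is toric. Its cone is the positive octant, and its lattice contains $\mathbb Z^3$ with index $m$. We resolve it by subdividing the octant into unimodular cones. By (16), the divisor of a ray with primitive generator $e$ has

$$\alpha(e)=e_1+e_2+\ell e_3 .$$

Only torus-fixed points contribute to the fibre integral. The fixed point of the cone spanned by $e,e',e''$ contributes $1/[\alpha(e)\alpha(e')\alpha(e'')]$. This is $3!$ times the lattice volume of the part of that cone on which $\alpha\le1$. These pieces fill the simplex $\alpha\le1$ in the octant, so their contributions add up to $m/\ell$. Hence

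$$e_{\rm st}(X)=\frac1\ell\sum_m m\,\chi(B^{(m)})=\frac{\sum_v\chi(B_v)\langle v,\zeta\rangle}{\langle w_\Omega,\zeta\rangle}.$$

This holds for all rational $\zeta$ in an open cone, so it is an identity between weights:

$$\sum_v\chi(B_v)\,v=e_{\rm st}(X)\,w_\Omega .\tag{17}$$

Pairing with $\xi$ gives (9) and completes the derivation of (10).

For toric cones (9) reduces to the computation of the area of the toric diagram in [9]. Sums of the same form occur in the mean Euler characteristic of contact manifolds [18].

## 4. Fermions and Self-dual Tensors

The cut-off in (5) gives a common weight to three supermultiplets, and one might suspect that the answer depends on this grouping. We now cut off each field according to its own R-charge. We also replace (2) by the Chern–Simons terms induced by massive five-dimensional fields, the approach used for $S^5$ by Bilal and Chu [19]. We take $\mathcal S$ empty. Each change of boundary condition reverses the chirality of one fermion and reproduces the corresponding term of (10).

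### 4.1 Chirality sums

Let $\nu_{1/2}(R)$ be the number of fields of charge $R$ and type $(j_1,j_2)=(\frac12,0)$, minus the number of type $(0,\frac12)$. Ghosts are counted negatively. Define $\nu_B$ and $\nu_{3/2}$ likewise from the types $(1,0)$ and $(1,\frac12)$. The one-loop Chern–Simons coefficients of [20] give

$$\begin{aligned}\delta k_3&=\tfrac12\sum_{R>0}R^3\,(\nu_{1/2}-4\nu_B+5\nu_{3/2})\,e^{-\epsilon R},\\ \delta k_1&=\tfrac12\sum_{R>0}R\,(\nu_{1/2}+8\nu_B-19\nu_{3/2})\,e^{-\epsilon R}.\end{aligned}\tag{18}$$

Let $F_{1/2}$, $F_B$ and $G$ be the three generating functions $\sum_R\nu(R)t^R$. By CPT they are odd under $t\to1/t$.

Supersymmetry fixes two of them. For one CPT-complete multiplet, let $S(t,s_1,s_2)=\sum(-1)^Ft^R{\rm ch}_{j_1}{\rm ch}_{j_2}$, summed over its fields and written in terms of the two doublet characters $s_1,s_2$. Then

$$S(t,s_1,s_2)-S(t,s_2,s_1)=(s_2-s_1)\big[F_{1/2}-(s_1+s_2)F_B+(s_1s_2+1)G\big].\tag{19}$$

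Put $\tau=t+1/t$. The index is the supercharacter at $s_2=\tau$, and descendants supply a factor $(\tau-s_1)^{-2}$. Thus $S(t,s_1,\tau)=(\tau-s_1)^2\mathcal I$. CPT gives $S(t,s_1,s_2)=S(1/t,s_2,s_1)$.

At $s_2=\tau$ the bracket in (19) therefore equals $(\tau-s_1)J$, where $J=\mathcal I(t)-\mathcal I(1/t)$. After summing over multiplets, $J$ is independent of $s_1$. Comparing powers of $s_1$ gives

$$F_B=J+\tau G,\qquad F_{1/2}=2\tau J+(\tau^2-1)G.\tag{20}$$

### 4.2 Gravitino

There is one complex spin-3/2 field for each eigenspinor of the Dirac operator $\mathcal D$ on $Y$. Its mass differs from the eigenvalue $\lambda$ by one unit [21]. Friedrich's inequality [22] gives $|\lambda|\ge5/2$, so the chirality of the field is determined by the sign of $\lambda$.

Spinors on $Y$ are transverse $(0,q)$-forms twisted by the square root of the transverse canonical bundle. On them

$$\mathcal D=\sqrt2\,(\bar\partial_b+\bar\partial_b^\dagger)+(-1)^q\left(\tfrac32R+1-q\right).\tag{21}$$

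The second term combines the Lie derivative along the Reeb vector with Clifford multiplication by $\frac14\eta\wedge d\eta$.

On the complement of the $\bar\partial_b$-harmonic forms, $\mathcal D$ splits into $2\times2$ blocks spanned by $\psi$ and $\bar\partial_b\psi$, which have equal charge. Each block has trace $\pm1$, so by Friedrich's inequality its eigenvalues have opposite signs. We define the sum at fixed charge by cancelling these pairs.

The harmonic forms remain. A holomorphic function of charge $Q\ge0$ gives one with $q=0$, $R=Q+1$ and $\lambda>0$. It also gives a conjugate with $q=2$, $R=-Q-1$ and $\lambda<0$. There are none with $q=1$, because $H^1(U,\mathcal O_U)=0$.

Each complex field supplies an operator and its conjugate. The overall sign is fixed by the supercurrent, whose $(1,\frac12)$ component has $R=-1$. If $H(t)$ is the Hilbert series of $X$, then

$$G=-2\big[tH(t)-t^{-1}H(1/t)\big]=-4tH(t).\tag{22}$$

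The last step uses the Gorenstein identity $H(1/t)=-t^2H(t)$ between meromorphic functions. For quotients of spheres, this relation between spectral asymmetry and Hilbert series is in [23].

### 4.3 The sum

Set $t=e^x$. Equations (6), (9) and (22) give

$$J=-\frac{2A}x-\frac{e_{\rm st}}3x+O(x^3),\qquad G=\frac{g_3}{x^3}+\frac{g_1}x+O(x).\tag{23}$$

For a quasi-regular flow with unit of charge $r=2/\ell$, only the untwisted Riemann–Roch term contributes to the pole of $H$ at $x=0$. In degree $k$ that term is

$$\tfrac12\left(k+\tfrac\ell2\right)^2\frac{c_1^2}{\ell^2}-\tfrac1{24}(c_1^2-2c_2),$$

where $c_1^2$ and $c_2$ are the Chern numbers of $\mathcal B$. Summing over $k$ gives $g_3=c_1^2/r$ and $g_1=-(c_1^2-2c_2)/6r$. Since $A=c_2/r$,

$$g_1+\tfrac16g_3=\tfrac13A.\tag{24}$$

The Laurent coefficients of $H$ are continuous in $\xi$, so (24) holds for irregular flows as well.

Write $\sigma=\tau-2=x^2+x^4/12+\dots$. By (20), the two combinations in (18) have generating functions

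$$K_3=2\sigma J+\sigma^2G,\qquad K_1=K_3+12(J+\sigma G).$$

With $\kappa=g_1+g_3/6-A/3$, their expansions are

$$\begin{aligned}K_3&=(g_3-4A)\,x+\left(\kappa-\tfrac23e_{\rm st}\right)x^3+\dots,\\ K_1&=12(g_3-2A)/x+(12\kappa-4e_{\rm st})\,x+\dots\end{aligned}\tag{25}$$

and $\kappa=0$ by (24).

The sums (18) are derivatives of the positive-charge halves of these series at $x=-\epsilon$. Each half has odd part $K/2$. Since $\mathcal I$ and $H$ have poles of order at most one and three, the half of $K_3$ is regular at $x=0$, and the half of $K_1$ has at most a simple pole. Therefore

$$\delta k_3=-e_{\rm st}+O(\epsilon),\qquad \delta k_1=-\frac{3(g_3-2A)}{\epsilon^2}-e_{\rm st}+O(\epsilon).\tag{26}$$

The cubic anomaly converges without subtraction, and both finite parts agree with (10).

Because (12) and (17) hold weight by weight, this calculation applies to every trial R-symmetry $\xi'$ in the Reeb cone with $\langle w_\Omega,\xi'\rangle=2$. Anomalies are polynomial in $\xi'$. The one-loop terms are therefore unchanged by any mixing of $R$ with the other isometries in $T$.

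## 5. Quiver Gauge Theories

Suppose that the boundary theory is a quiver with $n$ nodes, gauge group $\prod SU(m_iN)$, and arrows of positive R-charge. Suppose also that its path algebra modulo F-terms, $\Lambda$, is a non-commutative crepant resolution of $X$. This is the usual condition for a quiver to describe branes at the singularity.

Each node contributes $(m_i^2N^2-1)\mathcal A_V$, and each arrow contributes $m_im_jN^2\mathcal A_\Phi$. The term of order $N^0$ is thus $-n\mathcal A_V$. Removing the trace of an adjoint field of charge $Q$ subtracts $\mathcal A_\Phi(Q)$. So does removing any other chiral operator with a Lagrange multiplier. This reproduces the sum over $\mathcal S$, so agreement with (10) requires

$$n=e_{\rm st}(X).\tag{27}$$

This follows from known theorems. In dimension three, a non-commutative crepant resolution yields a crepant resolution $\tilde X$ that is derived equivalent to $\Lambda$ [24]. Periodic cyclic homology is invariant under this equivalence, and for $\tilde X$ it is de Rham cohomology [25]. For a positively graded algebra it depends only on the degree-zero part [26], which for $\Lambda$ is $\mathbb C^n$. (Irrational R-charges can be perturbed to rational ones to provide the grading.)

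Taking Euler characteristics gives $n=\chi(\tilde X)=e_{\rm st}(X)$. The one-loop anomaly therefore matches for all these quivers, including non-toric ones with unequal ranks or adjoint matter.

## 6. Hypersurface Singularities

Many cones have no such quiver, and need a different test. Let $X$ be an isolated singularity $W(z_1,\dots,z_4)=0$. The coordinates have charges $R_i$ and $W$ has charge $D$, with $\sum R_i=D+2$ and $R_i<D$.

Without branes, Type IIB theory on $X$ has an $\mathcal N=2$ superconformal theory at the apex. Each basis monomial of the Jacobian ring of $W$, of charge $R$, gives a parameter of dimension $\Delta=(D-R)/2$. There are $\mu=\prod(D/R_i-1)$ of these. If $\hat r$ of them have $\Delta>1$, then $\mu=2\hat r+b_2(Y)$. With $\Sigma=\sum_{\Delta>1}(\Delta-1)$, the central charges of this theory are [27,28]

$$a_X=\frac\Sigma4+\frac{\mu D}{48}+\frac{5\hat r}{24},\qquad c_X=\frac{\mu D}{24}+\frac{\hat r}6.\tag{28}$$

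We will prove that

$$e_{\rm st}(X)=1-b_2(Y)+48\,(c_X-a_X).\tag{29}$$

When $X$ has a crepant resolution, this is the anomaly matching condition proposed by Closset, Schäfer-Nameki and Wang [29]. Our derivation does not need one.

### 6.1 Derivation

The Hilbert series is $H(t)=(1-t^D)/\prod(1-t^{R_i})$. The groups $H^0(U,\mathcal O_U)$ and $H^2(U,\mathcal O_U)$ have characters $H(t)$ and $t^{-2}H(1/t)$, expanded in $t$ and $1/t$ respectively. By (11) and the conormal sequence, $\mathcal I$ is the positive-charge part of

$$\Theta(t)\big[H(t)+t^{-2}H(1/t)\big],\qquad \Theta=2+t^2+t^D-\textstyle\sum_it^{R_i}.$$

Put $s=1/t$. The positive powers of $t$ in the second product come from

$$t^{D-2}\,\frac{(1-s^D)\big(1-\sum_is^{D-R_i}\big)}{\prod_i(1-s^{R_i})}.$$

The numerator differs from $\prod(1-s^{D-R_i})$ only by powers of $s$ exceeding $D-2$, because $2D-R_1-R_2=D-2+R_3+R_4$, and likewise for the other pairs. We may therefore replace the fraction by the Poincaré polynomial of the Jacobian ring. This gives

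$$\mathcal I(t)=\Theta(t)H(t)-2+\sum_{\Delta>1}t^{2(\Delta-1)}.\tag{30}$$

Now set $t=e^x$ and compare coefficients of $x$. By (6) and (9) the left side gives $-e_{\rm st}/6$. The odd part of $\Theta H$ is

$$tH(t)\Big[3\cosh x+\cosh(D-1)x-\sum_i\cosh(R_i-1)x\Big].$$

Define $\gamma_k$ by $\prod(1+R_iu)/(1+Du)=\sum\gamma_ku^k$, so that $\gamma_1=2$, and let $\Pi=\prod R_i$. By Newton's identities the two factors are

$$-\frac D{\Pi x^3}\Big[1-\frac{2-\gamma_2}{12}x^2+\dots\Big]\qquad\text{and}\qquad \gamma_2x^2+\frac{2\gamma_2-\gamma_2^2+2\gamma_3+2\gamma_4}{12}x^4+\dots$$

The coefficient of $x$ in their product is $-D(\gamma_3+\gamma_4)/6\Pi$.

The definition of $\gamma_k$ gives $\gamma_4=\prod(R_i-D)=\mu\Pi$ and $\gamma_4+D\gamma_3=\Pi$. The last term of (30) contributes $2\Sigma$. Hence

$$e_{\rm st}=1-\mu+\mu D-12\Sigma.\tag{31}$$

Since (28) gives $48(c_X-a_X)=\mu D-12\Sigma-2\hat r$, this proves (29).

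### 6.2 Fractional corrections

Consider $z_1z_2=z_3^p+z_4^q$ with $p,q\ge2$ coprime. The base is Sasaki–Einstein when $p<2q$ and $q<2p$ [15]. A two-torus acts, with three one-dimensional orbits. The $z_1$ and $z_2$ axes have $R_v=pq/(p+q)$, and the curve $z_1=z_2=0$ has $R_v=2/(p+q)$. For empty $\mathcal S$, supergravity therefore predicts

$$\delta k_1=\delta k_3=-\frac{pq+1}{p+q}.\tag{32}$$

We can compare this with 't Hooft anomaly matching, assuming the standard brane description of the moduli space. Move all $N$ branes to a point on the $z_1$ axis. The R-symmetry $R'$ under which $z_1$ is neutral is unbroken, and by Section 4.3 its one-loop anomaly is also (32).

The infrared theory has three parts, which contribute to ${\rm Tr}R'$ as follows.

- The $\mathcal N=4$ $SU(N)$ theory contributes zero.
- Three chiral multiplets describe the position of the branes. Their charges sum to 2, so they contribute $-1$.
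- The $(A_{p-1},A_{q-1})$ Argyres–Douglas theory at the apex contributes $48(a_X-c_X)=-(p-1)(q-1)/(p+q)$.

The total is exactly (32). A change of boundary condition adds the same chiral multiplet to both sides.

For $(p,q)=(2,3)$, the Kaluza–Klein sum gives $-7/5$. The familiar values $a_X=43/120$ and $c_X=11/30$ give $-1-2/5$.

### 6.3 A background with $a>c$

The base of $z_1^2+z_2^5+z_3^5+z_4^5=0$ is Sasaki–Einstein. This follows from the criterion of [30], which for exponents $a_i$ requires $1<\sum1/a_i<1+3/\max a_i$.

The Reeb orbits are parametrised by $\mathbb{CP}^2$. Those over the quintic curve $z_1=0$ have $R_v=4$ and $\chi=-10$. The rest have $R_v=2$ and $\chi=13$. Thus (9) gives $e_{\rm st}=-7$. Equation (31) agrees, with $\mu=64$, $D=20$ and $\Sigma=102$.

All charges in (6) are at least 2, so $\mathcal S$ is empty and

$$\delta a=\tfrac{21}{16},\qquad\delta c=\tfrac78.\tag{33}$$

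The loop raises both central charges and gives $a-c=7/16$. Both signs are opposite to those for quivers without adjoint matter.

## 7. Conclusions

The shift $N^2\to N^2-1$ is the simplest case of formula (10), which holds for any smooth Sasaki–Einstein compactification. The Kaluza–Klein sum localises on closed Reeb orbits, and its finite part is the stringy Euler number of the cone. This number counts the gauge groups when there is a quiver. For hypersurfaces it reproduces the anomaly of the $\mathcal N=2$ theory at the apex.

As in [3–6], the calculation is a supergravity loop, and we have not derived the regulator from string theory. However, two different regulators give the same answer. Universal finite counterterms proportional to $A$ and ${\rm Vol}(Y)$ are excluded by the known anomalies for $S^5$ and $T^{1,1}$, whose ratios $A/{\rm Vol}(Y)$ differ. Singular $Y$ would require twisted sectors, which we have not included.

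**Table 1.** Closed Reeb orbits and the stringy Euler number. The third column is computed from (9). The last three give the comparisons (27) and (29).

| Cone $X$ | $(R_v;\ \chi(B_v))$ | $e_{\rm st}$ | Nodes | $b_2(Y)$ | $48(c_X-a_X)$ |
|---|---|---|---|---|---|
| $\mathbb C^3$ | $(\frac23;3)$ | 1 | 1 | 0 | 0 |
| $\sum z_i^2=0$ | $(1;4)$ | 2 | 2 | 1 | 2 |
| $\sum z_i^3=0$ | $(2;9)$ | 9 | 9 | 6 | 14 |
| $z_1z_2=z_3^p+z_4^q$ ($p,q$ coprime) | $(\frac{pq}{p+q};2),\ (\frac2{p+q};1)$ | $\frac{pq+1}{p+q}$ | – | 0 | $\frac{(p-1)(q-1)}{p+q}$ |
| $z_1^2+z_2^5+z_3^5+z_4^5=0$ | $(2;13),\ (4;-10)$ | $-7$ | – | 0 | $-8$ |
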